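\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{State Stable Dirac Seas and the Number of Generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Proof}{\noindent{\em Proof.} }
\newcommand{\ProofOf}[1]{\noindent{\em Proof of #1.} }
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ks}{k\!\!\!/}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Dl}{D_{\mathrm{low}}}
\newcommand{\Dt}{D_{\mathrm{top}}}

\begin{document}
\maketitle
\begin{abstract}
The action principle of Finster and Hoch for the masses of Dirac particles is studied for general mass distributions. We prove that a vacuum with a sharp positive mass is never state stable. If the mass shells are separated and have a small positive width, state stable vacua exist precisely for one, two and three generations. For three generations of masses $m_1<m_2<m_3$ with $m_3/m_1$ large, the optimal relative width $\varepsilon$ satisfies $\log(1/\varepsilon)\asymp m_2^2m_3/m_1^3$.
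\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}
The charged fermions come in three generations, the heaviest of which is much heavier than the lightest. The standard model takes both facts from experiment. In the theory of the fermionic projector, the masses enter through the Dirac seas of the vacuum, and they are restricted by the requirement that this vacuum be {\em state stable} \cite[\S5.6]{PFP}. State stability also serves as a hypothesis in later work on current conservation and on the dynamics of wave functions \cite{FK,FKO}. In this paper we ask which vacua satisfy it.

Finster and Hoch \cite{FH} approached the question with a Lorentz invariant action for finitely many Dirac seas. Their main theorem \cite[Theorem~4.4]{FH} characterizes the critical points: the so-called variation density must take the same value at all occupied masses and be stationary there. This is necessary for state stability, but it leaves open whether the masses are minima of the variation density, and whether a further sign condition holds. In \cite[Section~8]{FH} a logarithmic term is found which rules out state stability for one generation. The same effect is seen numerically for two generations, where it becomes exponentially small for large mass ratios, and a numerical example with three generations is presented as state stable. Approximately state stable configurations are also the subject of the thesis \cite{H}. We know of no earlier proof that an exactly state stable vacuum exists, and of no upper bound on the number of generations in this setting.

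Here we decide these questions, for all values of the free parameters of \cite{FH}. At every critical point, each occupied positive mass turns out to be a strict local {\em maximum} of the variation density. Thus no finite configuration is exactly state stable. We therefore replace the sum over Dirac seas by an integral, as in the K\"all\'en--Lehmann representation, and regard a generation as a narrow band of masses. Then state stable vacua do exist. The bands can be arbitrarily narrow for one, two and three generations, but not for four or more. For three generations this requires a mass hierarchy, and we determine the optimal width up to the constant in the exponent. The bound on the number of generations complements the result of \cite[Chapter~3]{Fc} that dynamical field equations arise in the continuum limit only if there are at least three generations.

The mechanism is as follows. The free parameters change the first variation of the action by a polynomial of degree five in the mass $m$, and such a polynomial has at most two double zeros. A term $m^5\log m$ provides a third one. A fourth is excluded because a divided difference of order six is positive. Our argument against sharp masses is related to the one by which Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} bound the dimension of minimizers of pair interaction energies. Measures in momentum space have been used before for the homogeneous causal action on a compact domain, see \cite{FFL}; that is a different variational principle.

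Section~\ref{sec2} contains the setting and the precise statements. Section~\ref{sec3} provides the basic estimates, and Section~\ref{sec4} excludes sharp masses. The number of generations is bounded in Section~\ref{sec5}. In Section~\ref{sec6} we construct state stable vacua, and in Section~\ref{sec7} we show that the width obtained for three generations is optimal.

\section{Mass Distributions, Statement of the Results}\label{sec2}
A {\em mass distribution} is a finite positive Borel measure $\rho$ with compact support in $[0,\infty)$ which is not concentrated at zero. Its moments and its fermionic projector are
\[ M_j=\int m^j\,d\rho(m)\,,\qquad \hat P(k)=\int(\ks+m)\,\delta(k^2-m^2)\,\Theta(-k^0)\,d\rho(m)\,. \]
The configurations of \cite{FH} are the measures with finite support.

For $x\in\R$ and $y\ge0$ we always write $d=x-y$ and $s=x+y$, also when the first variable is called $m$. We set
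\begin{align}
G(a,x,y)&=d^2s^3\Big(1-\frac a{d^2}\Big)_+^{1/2}\Big(1-\frac a{s^2}\Big)_+^{3/2}\qquad(G=0\text{ if }ds=0)\,,\\
E(a,x,y)&=\frac{G(a,x,y)-G(0,x,y)}{a}+2(x^3+y^3)\,.
\end{align}
These are the functions $-J$ and $-H$ of \cite[Theorem~5.7 and Proposition~8.1]{FH}. Let
\[ \psi(a)=\iint E\,d\rho\,d\rho\,,\quad \bar G(a)=\iint G\,d\rho\,d\rho\,,\quad \psi_\infty=4M_0M_3\,,\quad B=\bar G(0)\,, \]
so that $\psi=\psi_\infty+(\bar G-B)/a$. The numbers $\psi_\infty$ and $B$ are constant multiples of the parameters $\mathfrak m_3$ and $\mathfrak m_5$ of \cite{FH}. For any $A\ge1$ with $\supp\rho\subset[0,\sqrt A]$ we put
\begin{align}
\cS_0&=\int_0^A\psi^2\,da-(A-1)\psi_\infty^2+2\psi_\infty B\log A+\frac{B^2}{A}\label{S0}\\
&=\int_0^1\psi^2\,da+\int_1^\infty\Big((\psi-\psi_\infty)^2+\frac{2\psi_\infty\bar G}{a}\Big)da\;\ge\;0\,.\label{S0pos}
\end{align}
By \cite[Proposition~8.1]{FH}, the extended action and its constraint are, up to a positive factor,
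\begin{equation}\label{action}
\cS=\cS_0+F(\psi_\infty,B)+c_3M_4+c_4M_5\,,\qquad M_3=1\,,
\end{equation}
with a free smooth function $F$ and free real parameters $c_3,c_4$. We use this formula for all mass distributions.

For a bounded measurable function $\varphi$ on $(0,\infty)$ we define
\begin{align}
n_\varphi(m,y)&=\int_0^\infty\big(G(a,m,y)-G(0,m,y)\,\Theta(1-a)\big)\,\varphi(a)\,\frac{da}a\,,\label{ndef}\\
N(m)&=\int n_\psi(m,y)\,d\rho(y)\,.\notag
\end{align}
Differentiating \eqref{S0} in the direction of the Dirac measure $\delta_m$ gives
\begin{equation}\label{var}
\delta\cS_0(m)=4N(m)-4\gamma_1\int G(0,m,y)\,d\rho(y)+8\gamma_2\,(M_0m^3+M_3)\,,
\end{equation}
where $\gamma_1=\int_1^\infty(\psi-\psi_\infty)\,da/a$ and $\gamma_2=\int_0^1\psi\,da+\int_1^\infty\bar G\,da/a$. Here
\[ \int G(0,m,y)\,d\rho(y)=M_0m^5+M_1m^4-2M_2m^3-2M_3m^2+M_4m+M_5\,. \]
Together with $1,m^3,m^4,m^5$, this polynomial spans the space
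\begin{equation}\label{adm}
\cP(\rho)=\Big\{\,\sum_{k=0}^5p_km^k\;\Big|\;2M_3\,p_1+M_4\,p_2=0\Big\}\,.
\end{equation}
Hence, as $F,c_3,c_4$ and the Lagrange multiplier $\lambda$ vary, the function $\frac14(\delta\cS(m)-\lambda m^3)$ ranges over $N+\cP(\rho)$.

State stability is formulated in terms of the kernel $\hat Q=\frac12\hat{\mathcal M}*\hat P$, to which one may add a linear combination of $1$, $\ks$ and $k^2$ (see \cite{F4} and \cite[Sections~4 and~7]{FH}). In the lower mass cone one writes $\hat Q=\mathfrak a\,\ks/|k|+\mathfrak b$. The requirements are that $\mathfrak a\ge0$ and that $\mathfrak a+\mathfrak b$ attain its infimum at all occupied masses. The {\em variation density} is $V(m)=\operatorname{sgn}(m)\,\mathfrak a(m^2)+\mathfrak b(m^2)$. According to \cite[Theorem~5.8]{FH},
\[ \hat{\mathcal M}(k)=-\frac{\ks}{64\pi^3k^2}\,\psi(k^2)\,\Theta(k^2)\operatorname{sgn}(k^0)\,, \]
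and the convolution formulas \cite[Lemmas~5.2 and~5.3]{FH} turn $2^{13}\pi^6m^3V(m)$ into $\int d\rho(y)\int G(a,m,y)\,\psi(a)\,da/a$. The pole at $a=0$ is interpreted as in \eqref{ndef}. The two free contributions to $\hat{\mathcal M}$ on the cone $k^2=0$ add multiples of $\int G(0,m,y)\,d\rho$ and of $M_0m^3+M_3$, and the three additional terms in $\hat Q$ add multiples of $m^3,m^4,m^5$. Thus the functions
\[ W(m)=2^{13}\pi^6\,m^3\,\big(V(m)-\mathrm{const}\big) \]
again range over $N+\cP(\rho)$, in agreement with \cite[Theorem~4.5]{FH}. The conditions of Theorem~4.4 and Definition~4.3 in \cite{FH} therefore take the following form.

\begin{Def}\label{defss}
A mass distribution $\rho$ is {\bf critical} if there is $W\in N+\cP(\rho)$ with $W=W'=0$ on $\supp\rho\setminus\{0\}$. It is {\bf state stable} if there is $W\in N+\cP(\rho)$ which vanishes on $\supp\rho\setminus\{0\}$ and satisfies
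\[ W(m)\ge0\qquad\text{and}\qquad W(m)+W(-m)\ge0\qquad\text{for all }m>0\,. \]
\end{Def}
So a distribution is called state stable as soon as it has this property for {\em some} choice of the free parameters. We shall see that $N\in C^1(\R)$, so that state stable distributions are critical. Both notions are unchanged if $\rho$ is multiplied by a positive constant. They are also unchanged if all masses are multiplied by $t>0$; then $W$ becomes $t^8W(\cdot/t)$, because moving the cutoff in \eqref{ndef} changes $N$ by an element of $\cP(\rho)$.

Fix $\delta\in(0,1]$. We call positive numbers $m_1<m_2<\cdots$ {\em separated} if $m_{\beta+1}\ge(1+\delta)\,m_\beta$.
\begin{Def}
A mass distribution has {\bf $g$ generations of width $\varepsilon$}, with separated masses $m_1<\dots<m_g$, if it is supported in the union of the bands
\[ J_\beta=[(1-\varepsilon)\,m_\beta,\;(1+\varepsilon)\,m_\beta] \]
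and every band has positive measure.
\end{Def}

We can now state our results.
\begin{Thm}{\bf (Sharp masses are unstable)}\label{thmA}
Let $\rho$ be a mass distribution with an atom at $x>0$, and let $W=N+p$ with any polynomial $p$. Then there is $c>0$ such that for all small $h\neq0$,
\[ W(x+h)\;\le\;W(x)+W'(x)\,h-c\,h^2\log(1/|h|)\,. \]
In particular, each occupied positive mass of a critical point with finitely many Dirac seas is a strict local maximum of the variation density. No distribution with an atom in $(0,\infty)$ is state stable.
\end{Thm}

\begin{Thm}{\bf (Critical points)}\label{thmB}
There is $C=C(\delta)$ with the following properties.
\begin{description}
\item[(a)] If the support of a critical distribution contains separated points $z_1<z_2<z_3$, then it is contained in $[0,Cz_3]$.
\item[(b)] Every separated triple $m_1<m_2<m_3$ with $m_3\ge Cm_1$ is the support of a critical distribution.
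\end{description}
\end{Thm}

\begin{Thm}{\bf (State stable minimizers)}\label{thmC}
Choose $F=T\psi_\infty/4$, $c_3=3T$ and $c_4=0$ with $T$ sufficiently large. Then the variational principle \eqref{action} has a minimizer among all mass distributions. Every minimizer is state stable and has one generation of mass $1$ and width $O(T^{-1/2})$.
\end{Thm}

\begin{Thm}{\bf (Number of generations, optimal width)}\label{thmD}
There are positive constants $\varepsilon_0,c,C$, depending only on $\delta$, with the following properties.
\begin{description}
\item[(a)] Let $0<\varepsilon\le\varepsilon_0$. A state stable distribution with $g$ generations of width $\varepsilon$ exists if and only if $g\le3$.
\item[(b)] Let $m_1<m_2<m_3$ be separated, and set $\h=m_2^2m_3/m_1^3$. If $m_3\ge Cm_1$, there is a state stable distribution with three generations of these masses and of width $e^{-c\h}$.
\item[(c)] For no separated $m_1<m_2<m_3$ is there such a distribution of width $e^{-C\h}$.
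\end{description}
\end{Thm}
Since $m_3/m_1\le\h\le(m_3/m_1)^3$, three generations can become arbitrarily sharp if and only if $m_3/m_1\to\infty$.

Below, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. Constants may depend on $\delta$. When we argue with a sequence, we suppress its index, and constants may depend on the sequence but not on the index.

\section{Estimates for the Variation Density}\label{sec3}
We begin with the function $E$, which is symmetric in $x,y\ge0$.
\begin{Lemma}\label{lemE}
Let $0\le y\le x$ and $a>0$, and set $\theta=\min(a/d^2,d^2/a)$.
\begin{description}
\item[(a)] $|E|\lesssim x^3\min(1,a/d^2)$ and $|E-2(x^3+y^3)|\lesssim x^3\min(1,d^2/a)$. In particular, $E\ge-Cx^3\theta$.
\item[(b)] $E$ is locally absolutely continuous in $a$ with $a\,\partial_aE\le Cx^3$. For $|h|\le\frac12$,
\[ |E(a+ha,x,y)-E(a,x,y)|\lesssim\theta\,\big(x^3|h|+(xy)^{3/2}|h|^{1/2}\big)\,. \]
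\item[(c)] If $a\le d^2$, then $E\ge-\Gamma(x,y)$, where $\Gamma(x,y)=(x+y)(4xy-x^2-y^2)_+$.
\end{description}
\end{Lemma}
\Proof For $d=0$ we have $E=4x^3$. Otherwise $E=s^3e(u)$ with $u=a/d^2$, $r=d^2/s^2\le1$ and
\[ e(u)=\frac{(1-u)_+^{1/2}(1-ru)_+^{3/2}-1}{u}+\frac{1+3r}2\,. \]
The function $e$ is smooth on $[0,\frac12]$, uniformly in $r$, and $e(0)=0$. For $u\ge1$ it equals $(1+3r)/2-1/u$. On $(\frac12,1)$,
\[ e'(u)=-\frac{(1-ru)^{3/2}}{2u\sqrt{1-u}}+O(1)\,,\qquad 1-ru\le\frac{4xy}{s^2}+(1-u)\,. \]
This gives (a) and (b). For (c), put $w=\sqrt{1-u}$. From $(1-ru)^{3/2}\ge1-\frac32ru$ and $u\ge1-w$ we get
\[ 2u\,e(u)\ge-(1-w)^2+3ru(1-w)\ge(1-w)^2(3r-1)\ge-u\,(1-3r)_+\,. \]
Finally, $s^3(1-3r)_+=2\Gamma$. \QED

In particular, $|\psi|\lesssim M_0M_3$ and $a\psi'\le CM_0M_3$. We turn to $n_\varphi$. From now on $\sigma=|m|+y$.
\begin{Lemma}\label{lemn}
\begin{description}
\item[(a)] The function $n_\varphi$ is $C^1$ in $m\in\R$, and
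\[ |n_\varphi|+\sigma|\partial_mn_\varphi|\lesssim\|\varphi\|_\infty\,\sigma^5(1+|\log\sigma|)\,. \]
Both $n_\varphi$ and $\partial_mn_\varphi$ are continuous in $(m,y)$, and they converge locally uniformly if $\varphi$ converges boundedly and pointwise.
\item[(b)] If in addition $|\varphi(a)|\le a^{-1/2}$, then the function
\[ \tilde n_\varphi(m,y)=\int_0^\infty\big(G(a,m,y)-G(0,m,y)\big)\,\varphi(a)\,\frac{da}a \]
satisfies $|\tilde n_\varphi|+\sigma|\partial_m\tilde n_\varphi|\lesssim\sigma^4$.
\item[(c)] For $\varphi\equiv1$,
\begin{align*}
n_1(m,y)={}&2d^2s^3\log|m^2-y^2|-2m^3(m-y)(m+2y)\log|m|\\
&-2y^3(y-m)(y+2m)\log y-d^2s^3-\tfrac12d^2s\,(m^2+y^2)\,.
\end{align*}
\end{description}
\end{Lemma}
\Proof Let $b=(|m|-y)^2=\min(d^2,s^2)$. The function $G$ is locally absolutely continuous in $m$ and vanishes for $a\ge b$. For $a<b$,
\begin{equation}\label{dG}
\partial_mG=ds^3\,\frac{(2-a/d^2)(1-a/s^2)^{3/2}}{(1-a/d^2)^{1/2}}+3d^2s^2\Big(1-\frac a{d^2}\Big)^{1/2}\Big(1-\frac a{s^2}\Big)^{1/2}.
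\end{equation}
Hence $|G(a)-G(0)|\lesssim\sigma^3\min(a,b)$ and
\[ |\partial_mG(a)-\partial_mG(0)|\lesssim\sigma^3\sqrt b\times\begin{cases}(a/b)(1-a/b)^{-1/2}&\text{if }a<b\\1&\text{if }a>b\,.\end{cases} \]
Thus the kernel in \eqref{ndef} and its $m$-derivative have $L^1(da)$-norms at most $C\sigma^3b(1+|\log b|)$ and $C\sigma^3\sqrt b\,(1+|\log b|)$. As elements of $L^1$ they depend continuously on $(m,y)$: where $b>0$ this follows from uniform integrability, and where $b=0$ the norms tend to zero. Fubini's theorem and dominated convergence now give (a) and (b).

For (c) we may assume that $dsmy\ne0$. Write $G=d\operatorname{sgn}(ds)\sqrt\Delta\,(s^2-a)$ with $\Delta=(d^2-a)(s^2-a)$. Setting $w=m^2+y^2$ and $\ell=|\log(|m|/y)|$, the formula follows from the elementary integrals
\begin{align*}
\int_0^b\sqrt\Delta\,da&=\tfrac12w|ds|-2m^2y^2\ell\,,\\
\int_t^b\sqrt\Delta\,\frac{da}a&=|ds|\log\frac{d^2s^2}{|m|\,y\,t}-|ds|-w\ell+o(1)\qquad(t\searrow0)\,.
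\end{align*}
\QED

For $0<m\ne y$, we set $q=d/s\in[-1,1]$ and substitute $a=d^2u$ in \eqref{dG}. This gives
\begin{equation}\label{dn}
\partial_mn_\varphi=ds^3\Big(K_\varphi(d^2,q)-(2+3q)\int_{d^2}^1\varphi\,\frac{da}a\Big),\quad K_\varphi(b,q)=\int_0^1k(u,q)\,\varphi(bu)\,du\,,
\end{equation}
where
\[ k(u,q)=\frac1u\Big(\frac{(2-u)(1-q^2u)^{3/2}}{(1-u)^{1/2}}+3q\,(1-u)^{1/2}(1-q^2u)^{1/2}-2-3q\Big). \]
The same formula holds for $\tilde n_\varphi$, with the $a$-integral extended to infinity. Using $1-u\le1-q^2u\le(1-q^2)+(1-u)$, one sees that
\begin{equation}\label{kest}
k\ge-C\,,\quad|k|+|\partial_qk|\lesssim\frac1{\sqrt{1-u}}\,,\quad|\partial_uk|\lesssim\frac{(1-q^2)^{3/2}}{(1-u)^{3/2}}+\frac1{\sqrt{1-u}}\,.
\end{equation}

The next lemma describes how a heavy Dirac sea acts on small masses. We write $n^Y_\varphi$ for the function \eqref{ndef} with $\Theta(1-a)$ replaced by $\Theta(Y^2-a)$. Thus
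\begin{equation}\label{cutoff}
n^Y_\psi(m,y)=n_\psi(m,y)+G(0,m,y)\,\Lambda(Y)\qquad\text{with}\qquad\Lambda(t)=\int_{t^2}^1\psi\,\frac{da}a\,.
\end{equation}
\begin{Lemma}\label{lemsmall}
\begin{description}
\item[(a)] Let $y>0$, and suppose that $|\varphi(a)|\le\Phi$ and $|\varphi(a)-\varphi(y^2)|\le\Phi\sqrt{1-a/y^2}$ for $a\le y^2$. Then for $0<m\le y/16$,
\[ n^y_\varphi(m,y)=\alpha_0-m\int_0^{y^2}\!a\varphi\,da+\alpha_3m^3+4y^2\varphi(y^2)\,m^3\log\frac my+r(m) \]
with $|\alpha_k|\lesssim\Phi y^{5-k}$ and $|r|+m|r'|\lesssim\Phi\,y^{3/2}m^{7/2}$.
\item[(b)] Let $0\le y\le Y$. Then for $0<m\le Y$,
\[ n^Y_\psi(m,y)=\pi_0+\pi_1m+\pi_2m^2+r(m) \]
with $|\pi_k|\lesssim M_0M_3Y^{5-k}$ and $|r|+m|r'|\lesssim M_0M_3(Ym)^{5/2}$.
\end{description}
\end{Lemma}
\Proof (a) By scaling, let $y=\Phi=1$. For constant $\varphi$ the claim follows by expanding Lemma~\ref{lemn}~(c). So we may assume that $|\varphi(a)|\le\sqrt t$, where $t=1-a$. We have $n_\varphi=\int_0^1f\varphi\,dt$ with
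\[ f=\frac{G(a,m,1)-G(0,m,1)}a\,,\qquad G=(1-m)(t-2m+m^2)_+^{1/2}(t+2m+m^2)^{3/2}. \]
On the complex disc $|m|\le t/4$, the function $G$ is holomorphic and $O(t^2)$, and $f$ is bounded. The Taylor coefficients of $f$ in $m$ therefore satisfy $|f_k|\lesssim1+t^{2-k}$ for $k\le3$, so that $f_k\varphi$ is integrable. Explicitly, $f_1=-a$ and $f_2=0$. Let $\tilde f$ be the remainder after order three. For $t\ge8m$, Cauchy's estimates give $|\tilde f|+m|\partial_m\tilde f|\lesssim m^4/t^2$. For $t\le8m$, we estimate term by term to get
\[ |\tilde f|+m|\partial_m\tilde f|\lesssim m^3/t+m^{5/2}\,|t-2m+m^2|^{-1/2}. \]
After multiplication by $\sqrt t$, both bounds integrate to $O(m^{7/2})$.

(b) Let $Y=1$ and $M_0M_3=1$. By Lemma~\ref{lemE}, part (a) applies to $\psi$ with $\Phi=C$. We take the $\pi_k$ from (a) and \eqref{cutoff}, and $\pi_k=0$ if $y=0$. Then $|\pi_k|\lesssim y^{5-k}(1+|\log y|)$. For $m\le y/16$ it follows that $|r|+m|r'|\lesssim m^3(1+|\log m|)$. For $m\ge y/16$ the same bound follows from Lemma~\ref{lemn}~(a). \QED

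Integrating over $y$, we obtain $N(m)=N_0+N_1m+N_2m^2+O(m^{5/2})$ as $m\searrow0$, with
\begin{equation}\label{N12}
N_1=-\int\Big(y^4\Lambda(y)+\int_0^{y^2}a\psi\,da\Big)d\rho(y)\,,\qquad N_2=2\int y^3\Lambda(y)\,d\rho(y)\,.
\end{equation}

We finally identify the possible limits of $N$.
\begin{Lemma}\label{lemlim}
Consider a sequence of mass distributions $\rho$ on $[0,1]$ with $M_0=1$. Along a subsequence, $\rho\to\nu$ weakly and $N/M_3\to N_*$ in $C^1_{\mathrm{loc}}(\R)$. If $\nu\ne\delta_0$, then $N_*$ is a positive multiple of the function $N$ belonging to $\nu$. If $\nu=\delta_0$, then
\[ N_*'(1)-5N_*(1)>0\,, \]
and $U=N_*/m$ lies in $C^1([0,\infty))\cap C^4((0,\infty))$ and has a strictly increasing fourth derivative.
\end{Lemma}
\Proof We may assume that also $x^3d\rho(x)/M_3$ converges weakly, to a probability measure $\mu$. The function $\tilde E=E/(x^3+y^3)$ is bounded. For fixed $a>0$ it is continuous on $[0,1]^2$, with value $2$ at the origin. Hence $\psi/M_3$ converges boundedly and pointwise to $\psi_*=2\iint\tilde E\,d\mu\,d\nu$. Lemma~\ref{lemn} yields the convergence to $N_*=\int n_{\psi_*}\,d\nu$. If $\nu\ne\delta_0$, then $\mu$ is a multiple of $x^3\nu$, and the claim follows.

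If $\nu=\delta_0$, then $\psi_*(a)=2\int\chi(a/x^2)\,d\mu(x)$, where $\chi(u)=u$ for $u\le1$ and $\chi(u)=2-1/u$ for $1\le u\le\infty$. Moreover,
\[ U(m)=\int_0^\infty\big((m^2-a)_+^2-m^4\,\Theta(1-a)\big)\,\psi_*(a)\,\frac{da}a\,. \]
It follows that $N_*'(1)-5N_*(1)=4\int_0^1(1-a)\,\psi_*\,da>0$. Since $\psi_*'$ is locally Lipschitz on $(0,\infty)$, so is $U^{(4)}$, and almost everywhere
\[ U^{(5)}(m)=\frac{16}m\,\big(4a^2\psi_*''+12a\psi_*'+3\psi_*\big)\Big|_{a=m^2}\,. \]
This is positive, because $4u^2\chi''+12u\chi'+3\chi$ equals $15u$ for $u<1$ and $6+1/u$ for $u>1$. \QED

\section{Instability of Sharp Mass Shells}\label{sec4}
The second derivative of $N$ has logarithmic singularities, which come from all triples of masses. The following one-sided estimate shows that they cannot cancel.
\begin{Lemma}\label{lemconc}
In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{conc}
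N''(m)\le\int\Big(CM_0M_3\,\sigma^3(1+|\log\sigma|)-2s^3\Lambda(m-y)\Big)\,d\rho(y)\,.
\end{equation}
Moreover, $\Lambda(t)\ge-CM_0M_3(1+\log_+|t|)$. If $J\subset[x/2,2x]$ is a closed interval of length $\ell\ge0$, then for $0<|t|\le1$,
\begin{equation}\label{Lam}
\Lambda(t)\ge c\,\rho(J)^2x^3\log_+\frac1{\ell+|t|}-CM_0M_3\,.
\end{equation}
\end{Lemma}
\Proof Let $M_0M_3=1$. Since $\psi$ is bounded and $a\psi'\le C$, the total variation of $\psi$ on $[bu,b'u]$ is at most $C(1+\log(b'/b))$, uniformly in $u$. By Fubini's theorem, the function \eqref{dn} with $\varphi=\psi$ is therefore locally absolutely continuous for $m\neq y$, and we may differentiate under the integral. In
\[ b\,\partial_bK_\psi=\int_0^1k(u,q)\,(a\psi')(bu)\,du \]
we write $k=(k+C)-C$ with $k+C\ge0$. The first part is bounded from above. The second part is bounded because $\int_0^1(a\psi')(bu)\,du=\psi(b)-\int_0^1\psi(bu)\,du$. Next, $K_\psi$ and $\partial_qK_\psi$ are bounded, $|\partial_mq|\le2/\sigma$, and
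\[ \partial_m\big(ds^3(2+3q)\big)=2s^3+O(|d|\sigma^2)\,,\qquad|d\,\Lambda(d)|\lesssim\sigma(1+|\log\sigma|)\,. \]
Thus $\partial_m^2n_\psi$ is bounded from above by the integrand in \eqref{conc}. As $\partial_mn_\psi$ is continuous, this bound holds distributionally across $m=y$, and we can integrate over $y$.

By Lemma~\ref{lemE}~(a), the negative part of $E(\cdot,x,y)$ has integral $O(x^3+y^3)$ with respect to $da/a$. For two masses in $J$ we have $E\gtrsim x^3$ as soon as $a\ge C\ell^2$. This gives the bounds on $\Lambda$. \QED

\ProofOf{Theorem~\ref{thmA}} Apply \eqref{Lam} with $J=\{x\}$. For $m$ near $x$, the point $y=x$ contributes at most $C-c\log(1/|m-x|)$ to \eqref{conc}, and the rest of the integral is bounded from above (with constants depending on $\rho$). Integrating twice gives the result. \QED

\section{A Positive Divided Difference, At Most Three Generations}\label{sec5}
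\subsection{A Cubic Inequality}
By Lemma~\ref{lemsmall}, the coefficient of $m^3\log m$ in $N$ is governed by $\int y^2\psi(y^2)\,d\rho$. We need this cubic form in $\rho$ to be positive, although its symmetrized kernel changes sign. Let
\[ \Xi=\iiint x_{(1)}^2\,x_{(2)}^3\;d\rho\,d\rho\,d\rho\,, \]
where $x_{(1)}\ge x_{(2)}$ are the two largest of the three integration variables.
\begin{Lemma}\label{lemcubic}
For every mass distribution, $\int y^2\psi(y^2)\,d\rho(y)\gtrsim\Xi$.
\end{Lemma}
\Proof The left side equals $\frac13\iiint\mathcal T$ with
\[ \mathcal T(x,y,z)=x^2E(x^2,y,z)+y^2E(y^2,x,z)+z^2E(z^2,x,y)\,. \]
We represent $\rho$ as the image of Lebesgue measure under a nondecreasing map and integrate last over the smallest of the three parameters. Then it suffices to prove that for every $z\ge0$ and every finite measure with compact support in $[z,\infty)$,
\begin{equation}\label{quad}
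\iint\mathcal T(x,y,z)\gtrsim\iint\max(x,y)^2\min(x,y)^3\,.
\end{equation}
Let $x\ge y\ge z$. If $z=0$, then $\mathcal T=2x^2y^3-y^5+xy^4\ge x^2y^3$. By scaling, it remains to consider $z=1$.

For $x\ge y+1$, Lemma~\ref{lemE}~(c) and the bound $\Gamma(x,1)\le4+4\sqrt2<10$ give
\[ \mathcal T\ge2x^2(y^3+1)-(y-1)^2(y+1)^3-10y^2-\Gamma(x,y)\,. \]
Since $\partial_x\Gamma\le6y^2\le2x(y^3+2)$, the $x$-derivative of the right side is at least $2xy^3$. Evaluating at $x=y+1$, we obtain
\begin{equation}\label{T1}
\mathcal T\ge\ell_1(y)+y^3\big(x^2-(y+1)^2\big)\,,\qquad\ell_1(y)=y^5+3y^4-12y^2+3y+2\,.
\end{equation}
For $y\le x\le y+1$, the terms $G(x^2,y,1)$, $G(y^2,x,1)$ and $G(1,x,y)$ vanish. Then $\mathcal T$ is a polynomial, and
\[ \partial_x^2\mathcal T=-40x^3-12(y+1)x^2+24(y^2+1)x+8(y^3+1)\le0\,. \]
Hence, with $t=x-y\in[0,1]$ and $\ell_0(y)=\mathcal T(y,y,1)$,
\begin{equation}\label{T2}
\mathcal T\ge(1-t)\,\ell_0(y)+t\,\ell_1(y)\,,\qquad\ell_0(y)=2y^5-2y^4+8y^3+8y^2-2y-2\,.
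\end{equation}
The functions $\ell_0/y^2$ and $\ell_1/y^2$ are increasing on $[1,\infty)$, and
\[ \ell_0(1)=12\,,\qquad\ell_1(1)=-3\,,\qquad\ell_1(\tfrac32)>0\,,\qquad\ell_1(\tfrac74)>15\,. \]
Put $\mathcal A=[1,\frac32]$ and $\mathcal B=[\frac74,4]$. From \eqref{T1} and \eqref{T2} we read off that $\mathcal T\gtrsim x^2y^3$ if $y\ge\frac32$. For $y\in\mathcal A$, we get $\mathcal T\ge y^2(12-15t)\ge\frac34$ if $x\le\frac74$, and $\mathcal T\ge y^2(x^2-\frac{37}4)$ if $x\ge4$. Thus $\mathcal T\gtrsim x^2y^3$ unless $y\in\mathcal A$ and $x\in\mathcal B$. The same inequalities give
\[ \mathcal T\ge\tfrac92\ \text{ on }\mathcal A\times\mathcal A\,,\qquad\mathcal T\ge-\tfrac{27}4\ \text{ on }\mathcal B\times\mathcal A\,,\qquad\mathcal T\ge15\ \text{ on }\mathcal B\times\mathcal B\,. \]
Since $(\frac{27}4)^2<\frac92\cdot15$, the integral of $\mathcal T$ over $(\mathcal A\cup\mathcal B)^2$ is at least a positive constant times the square of the measure of $\mathcal A\cup\mathcal B$. This proves \eqref{quad}. \QED

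\subsection{The Divided Difference}
Let $0<\eta\le1/(1+\delta)$, and let $(t_1,t_2,t_3)$ be one of the triples
\[ (0,0,0)\,,\quad(0,0,t)\,,\quad(t',t,t)\qquad\text{with }0\le(1+\delta)t'\le t\text{ and }0<(1+\delta)t\le\eta\,. \]
We consider the divided difference $Df=[t_1,t_2,t_3,\eta,\eta,1,1]f$, where a multiple node at zero refers to the Taylor coefficients of $f$ as $m\searrow0$. With $\tau(m)=\prod_i(m-t_i)$, it is given by
\begin{equation}\label{Ddef}
\begin{split}
Df={}&[t_1,t_2,t_3]\,\frac f{(m-\eta)^2(m-1)^2}\\
&+\Big(\frac f{\tau(m)(m-1)^2}\Big)'(\eta)+\Big(\frac f{\tau(m)(m-\eta)^2}\Big)'(1)\,.
\end{split}
\end{equation}
Since $D$ annihilates polynomials of degree five, $DW=DN$ does not depend on the free parameters.

\begin{Prp}\label{prpD}
Consider a sequence of mass distributions on $[0,1]$ with $M_0=1$, together with nodes as above. Assume either that $\eta\to0$, or that $\rho\to\delta_0$ and $t_1\to0$. Then eventually
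\[ DN\asymp X:=M_3+\Xi/\eta\,. \]
\end{Prp}
\Proof It suffices to show that every subsequence has a further subsequence with this property.

{\em First case: $\eta$ is bounded below.} Then $X\asymp M_3$. We may assume that the nodes converge and that Lemma~\ref{lemlim} applies with $\nu=\delta_0$. Then $DN/M_3$ converges to the divided difference of $N_*$ at the limiting nodes. If $t_3\to0$, this uses the uniform expansion of Lemma~\ref{lemsmall}~(b): its coefficients converge to those of $N_*$, and its remainder contributes $O(t_3^{1/2})$ to the first term in \eqref{Ddef}. As the first limiting node is zero, the limit is the divided difference of $U$ at the other six nodes. This is the coefficient of $m^5$ in the quintic $p$ interpolating $U$ there. By Rolle's theorem, $(U-p)^{(4)}$ has two distinct zeros in $(0,1)$. Since $U^{(4)}$ is strictly increasing, this coefficient is positive.

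{\em Second case: $\eta\to0$.} Let $\Dt$ be the last term in \eqref{Ddef}, and $\Dl$ the sum of the other two. Then
\begin{equation}\label{Dtop}
\Dt f=f'(1)-5f(1)+O(\eta)\,\big(|f(1)|+|f'(1)|\big)\,.
\end{equation}
If $f=o(m^2)$ and $|f|+m|f'|\le\omega_0m^2$ on $(0,\eta]$, the separation of the nodes gives
\begin{equation}\label{Dlow}
|\Dl f|\lesssim\omega_0/\eta^2\,.
\end{equation}
Moreover, the formula $\log m=\int_0^\infty\big(\frac1{1+t}-\frac1{m+t}\big)dt$ yields
\begin{equation}\label{Dlog}
D(m^3\log m)=\int_0^\infty\frac{t^3\,dt}{(t+t_1)(t+t_2)(t+t_3)(t+\eta)^2(t+1)^2}\asymp\frac1\eta\,.
\end{equation}

By Lemma~\ref{lemE}, the function $\psi$ satisfies the hypothesis of Lemma~\ref{lemsmall}~(a) with
\[ \Phi(y)=C\iint\max(x,x')^3\min\Big(1,\frac{y^2}{(x-x')^2}\Big)\,d\rho(x)\,d\rho(x')\lesssim M_3\,. \]
We claim that
\begin{equation}\label{PhiXi}
\int y^2\Phi(y)\,d\rho(y)\lesssim\Xi\,.
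\end{equation}
Indeed, let $x\ge x'$. If $y\ge x$ or $x'\ge x/2$, then $y^2x^3\le8x_{(1)}^2x_{(2)}^3$. Otherwise $y^4x^3/(x-x')^2\le4x^2y^3\le4x_{(1)}^2x_{(2)}^3$.

Now fix $y\in[0,1]$ and put $Y=\max(y,16\eta)$. We decompose $n^Y_\psi(\cdot,y)=f+r$ on $(0,\infty)$, where $f$ is the explicit part in Lemma~\ref{lemsmall}~(a) if $y\ge16\eta$, and in Lemma~\ref{lemsmall}~(b) otherwise. Then
\[ Dn_\psi=Dn^Y_\psi=Df+\Dl r+\Dt r\,. \]
By \eqref{cutoff} and \eqref{Dtop}, and since $\Dt G(0,\cdot,y)=O(Y)$,
\[ \Dt r=\partial_mn_\psi(1,y)-5n_\psi(1,y)+O(M_3\sqrt Y)\,. \]
If $y\ge16\eta$, then $Df=4y^2\psi(y^2)\,D(m^3\log m)$, and \eqref{Dlow} gives for any $\vartheta>0$
\[ |\Dl r|\le C\,\Phi(y)\,y^{3/2}\eta^{-1/2}\le\vartheta\,y^2\Phi(y)/\eta+C_\vartheta M_3\eta\,. \]
If $y<16\eta$, then $Df=0$, and both $\Dl r$ and $y^2\psi(y^2)\,D(m^3\log m)$ are $O(M_3\eta)$.

We integrate over $y$ and use \eqref{Dlog} and \eqref{PhiXi}. This gives $DN\lesssim X$. Choosing $\vartheta$ small and applying Lemma~\ref{lemcubic}, we also obtain
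\begin{equation}\label{lower}
DN\ge c\,\frac\Xi\eta+N'(1)-5N(1)-CM_3\int\sqrt{y+\eta}\;d\rho(y)\,.
\end{equation}
All terms after the first are $O(M_3)$, so we are done if $\Xi/(\eta M_3)\to\infty$. Otherwise we may assume that $\Xi\lesssim\eta M_3$. Since $\Xi\ge t^5M_3\,\rho([t,1])$ for every $t\in(0,1)$, it follows that $\rho\to\delta_0$. Then the last term in \eqref{lower} is $o(M_3)$, while $N'(1)-5N(1)\gtrsim M_3$ along a subsequence by Lemma~\ref{lemlim}. \QED

\ProofOf{Theorem~\ref{thmB}~(a)} Otherwise there is a sequence of critical distributions with $M_0=1$, $\max\supp\rho=1$ and $z_3\to0$. Take $(t_1,t_2,t_3)=(z_1,z_2,z_2)$ and $\eta=z_3$. Then $DN=DW=0$, contradicting Proposition~\ref{prpD}. \QED

For state stable distributions we can also treat comparable masses. If the width is small, points in different bands are separated once $\delta$ is replaced by $\delta/2$, which we do without further mention.
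\begin{Lemma}\label{lemdeg}
Consider a sequence of state stable distributions with at least three generations, with width tending to zero, $M_0=1$ and $\max\supp\rho=1$. Let $z<z'<1$ be points of the support such that $z,z',1$ lie in different bands. If $z'$ is bounded below, then $\rho\to\delta_0$.
\end{Lemma}
\Proof Suppose that a subsequence as in Lemma~\ref{lemlim} has a limit $\nu\ne\delta_0$. The polynomial $(N-W)/M_3$ is the Hermite interpolant of $N/M_3$ at the double nodes $z,z',1$. The distances between these nodes are bounded below, so the coefficients are bounded. Hence $W/M_3$ subconverges locally uniformly to $N_*$ plus a polynomial. The limit is nonnegative on $(0,\infty)$ and vanishes on $\supp\nu\setminus\{0\}$. This set is nonempty and consists of separated points, which are atoms of $\nu$. This contradicts Theorem~\ref{thmA}. \QED

\ProofOf{the bound $g\le3$ in Theorem~\ref{thmD}~(a)} Otherwise there is a sequence as in Lemma~\ref{lemdeg} with at least four generations. Let $z_1=\min\supp\rho$, and let $z_2,z_3$ be points of the support in the second and third band. Along a subsequence, either $z_3\to0$, or by the lemma $\rho\to\delta_0$ and thus $z_1\to0$. Proposition~\ref{prpD} with $(t_1,t_2,t_3)=(z_1,z_2,z_2)$ and $\eta=z_3$ again contradicts $DW=0$. \QED

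\section{Construction of State Stable Vacua}\label{sec6}
In this section all estimates concern distributions with $M_0\asymp M_3\asymp M_4\asymp1$. We first split off the leading behavior of $N$ for large masses. Put $\varphi=\psi-\psi_\infty$. Lemma~\ref{lemE} and the moment bounds give, for $|h|\le\frac12$,
\begin{equation}\label{phi}
|\varphi(a)|\lesssim\frac1{\sqrt{1+a}}\,,\qquad|\varphi(a+ha)-\varphi(a)|\lesssim\frac{|h|}{\sqrt{1+a}}+\frac{|h|^{1/2}}{1+a}\,.
\end{equation}
With $Z(m,y)=n_1(m,y)-n_1(m,0)$ and $\kappa=2M_0\psi_\infty\asymp1$, we have
\begin{equation}\label{split}
\begin{split}
N(m)&=\kappa\,m^5\big(\log|m|-\tfrac34\big)+R(m)+\gamma_1\int G(0,m,y)\,d\rho(y)\,,\\
R(m)&=\int\big(\psi_\infty Z+\tilde n_\varphi\big)(m,y)\,d\rho(y)\,.
\end{split}
\end{equation}
By Lemma~\ref{lemn}~(c), the function $Z-2(d^2s^3-m^5)\log\sigma$ is homogeneous of degree five. Inspecting it on $\sigma=1$, we find
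\begin{equation}\label{Zest}
\begin{split}
Z&=2(d^2s^3-m^5)\log\sigma+O(y\sigma^4)\,,\qquad|\partial_mZ|\lesssim y\sigma^3(1+|\log\sigma|)\,,\\
|\partial_m^2Z|&\lesssim y\sigma^2\big(1+|\log\sigma|+\log(\sigma/|d|)\big)\qquad\text{if }m>0\,.
\end{split}
\end{equation}
The part of $d^2s^3-m^5$ which is even in $m$ is $y(m^2-y^2)^2\ge0$. Together with Lemma~\ref{lemn}~(b), this yields
\begin{equation}\label{even}
R(m)+R(-m)\ge-C\,(1+M_5+m^4)\,.
\end{equation}

\subsection{Minimizers with One Generation}
\ProofOf{Theorem~\ref{thmC}} Under the constraint $M_3=1$,
\[ \cS=\cS_0+T\int p_*\,d\rho+4T\,,\qquad p_*(m)=1-4m^3+3m^4=(m-1)^2(3m^2+2m+1)\,. \]
Fix $Y\ge2$. Among distributions supported in $[0,Y]$, the action is weakly continuous, and $M_0$ is bounded on its sublevel sets. So there is a minimizer. Let $\rho$ be any such minimizer; the following constants do not depend on $Y$ or on large $T$.

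Comparison with $\delta_1$ gives $\cS_0+T\int p_*\,d\rho\le16$. Hence $M_0\asymp M_4\asymp1$ and $\rho([\frac12,\frac32])\gtrsim1$. From \eqref{S0pos} we get $\int_1^\infty\bar G\,da/a\lesssim1$. Thus $\gamma_2$ is bounded. So is $M_5$, because $G(a,x,y)\gtrsim y^5$ for $a\in[1,2]$, $x\in[\frac12,\frac32]$ and $y\ge4$.

Put $4W=\delta\cS-\lambda m^3$ with $\lambda=\int\delta\cS\,d\rho=4\cS_0+T(2M_0+3M_4)$. Varying $\rho$ towards $\delta_m/m^3$ shows that $W\ge0$ on $[0,Y]$. Since $\int W\,d\rho=0$, the function $W$ vanishes on $\supp\rho$. By \eqref{var} and \eqref{split},
\[ 4W=Tp_*+4\kappa\,m^5\big(\log|m|-\tfrac34\big)+4R+b_0+b_1m^3 \]
with bounded constants $b_0,b_1$. For $m\ge0$, the factor $d^2s^3-m^5$ is nonnegative if $y\ge2m$, and it is $O(m^4y)$ otherwise. Thus \eqref{Zest} gives $R\ge-C(1+m^4)\log(2+m)$, and consequently $4W\ge Tp_*-C$ on $[0,\infty)$. For large $T$, it follows that $W\ge0$ on all of $[0,\infty)$, and that $|m-1|\lesssim T^{-1/2}$ on the support. The even part of $p_*$ is $1+3m^4$, so \eqref{even} gives $W(m)+W(-m)\ge0$.

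In particular, all minimizers are supported in $[0,2]$. The minimum is therefore independent of $Y$, and it is the minimum among all mass distributions. \QED

\subsection{Two and Three Generations}
Let $1=m_1<m_2<m_3$ be separated, with $m_3$ large. We set $L=\log m_3$ and $\varepsilon=e^{-c_*\h}$, where $\h=m_2^2m_3$. The constant $c_*$ will be fixed below, before the lower bound on $m_3$ is chosen. The bands $J_\beta$ then lie in the intervals $I_\beta=[(1-\frac\delta4)m_\beta,(1+\frac\delta4)m_\beta]$, and the constants in our estimates do not depend on $c_*$. We make the ansatz
\begin{equation}\label{ansatz}
\rho=\nu_1+\frac{v}{m_2^4}\,\nu_2+\frac w{m_3^4}\,\nu_3\,,\qquad\frac1{20}\le w\le4\,,
\end{equation}
with probability measures $\nu_\beta$ on $J_\beta$. We take $v=\frac14$ for three generations and $v=0$ for two. Let $R_0=R-R(0)$.

\begin{Lemma}\label{lemR}
For all $m\in\R$,
\begin{align}
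|R_0|+(1+|m|)\,|R_0'|&\lesssim(1+m^4)\log(m_3+|m|)\,,\label{R1}\\
R_0(m)+R_0(-m)&\ge-CL\,(1+m^4)\,.\label{R2}
\end{align}
For $m\in I_\beta$ and $\Delta=|m-m_\beta|>0$,
\begin{equation}\label{R3}
|R_0'(m)-R_0'(m_\beta)|\lesssim\Delta\,\big(m_\beta^2L+\log(m_\beta/\Delta)\big)\,.
\end{equation}
\end{Lemma}
\Proof The bound \eqref{R1} follows from \eqref{Zest} and Lemma~\ref{lemn}~(b). It implies \eqref{R2} for $|m|\le m_3$. For $|m|\ge m_3$ we use \eqref{even}, where $M_5\lesssim m_3$ and $|R(0)|\lesssim m_3L$.

For \eqref{R3}, note that $\rho(J_\beta)\,m_\beta^3\lesssim1$, and that $|d|\asymp\sigma$ if $y$ lies in another band. The contribution of $Z$ is then estimated by integrating the last bound in \eqref{Zest}. To treat $\tilde n_\varphi$, we first show that for $0<|h|\le\frac13$,
\begin{equation}\label{Kmod}
|K_\varphi(b+hb,q)-K_\varphi(b,q)|\lesssim\frac{|h|}{\sqrt{1+b}}+\frac{(1-q^2)^{3/2}}{1+b}\,|h|\log\frac1{|h|}\,.
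\end{equation}
Extending $k$ by zero for $u>1$, the difference equals
\[ \int_0^\infty\Big[\frac1{1+h}\,k\Big(\frac u{1+h},q\Big)-k(u,q)\Big]\big(\varphi(bu)-\varphi(b)\big)\,du\,, \]
because the square bracket has integral zero. On $|1-u|\le2|h|$, the bracket has $L^1$-norm $O(|h|^{1/2})$, and the second factor is $O(|h|^{1/2}(1+b)^{-1/2})$. On $u\le1-2|h|$, the bracket is at most $C|h|$ times the bound for $\partial_uk$ in \eqref{kest}. By \eqref{phi}, the second factor is there bounded by a constant times
\[ \frac{1-u}{\sqrt{u\,(1+b)}}+\frac{\sqrt{1-u}}{1+b}\,. \]
Integration gives \eqref{Kmod}.

Now let $d=m_\beta-y$. If $|d|\ge8\Delta$, we use \eqref{Kmod} in \eqref{dn} and differentiate the remaining factors directly. Since $s^3(1-q^2)^{3/2}=8(my)^{3/2}$, the difference of the values of $\partial_m\tilde n_\varphi$ at $m$ and $m_\beta$ is at most
\[ C\Delta\,\Big(\sigma^3\,\frac{1+\log_+(1/|d|)}{1+|d|}+\frac{(m_\beta y)^{3/2}}{1+d^2}\,\log\frac{|d|}\Delta\Big). \]
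If $|d|\le8\Delta$, we use at both points the bound
\[ |\partial_m\tilde n_\varphi|\lesssim\sigma^3|m-y|\,\frac{1+\log_+(1/|m-y|)}{1+|m-y|}\,, \]
which also follows from \eqref{dn}. In either case the difference is $O(\Delta\,m_\beta^3\log(m_3/\Delta))$ for $y\in J_\beta$, and $O(\Delta\,\sigma^2+\Delta\,y\log(m_3/\Delta))$ for $y$ in another band. Integrating over $y$ gives \eqref{R3}. \QED

\ProofOf{Theorem~\ref{thmB}~(b) and of the existence statements in Theorem~\ref{thmD}}
Let $\omega(m)=\prod_\beta(m-m_\beta)^2$ and $\omega_\beta=\omega/(m-m_\beta)^2$. Let $\cI$ denote Hermite interpolation at the double nodes $m_1,m_2,m_3$. For $u\in[0,1]^3$ we define
\begin{equation}\label{Wdef}
W=(1-\cI)\big(\kappa\,m^5\log|m|+R_0\big)+\sum_\beta u_\beta\,\frac{m_\beta^2}{m_3^2}\,\omega_\beta\;=:\;\kappa\,m^5\log|m|+R_0+p\,.
\end{equation}
By \eqref{split}, $W\in N+\cP(\rho)$ if and only if $p\in\cP(\rho)$. The estimates in the first three steps hold for all $\nu_\beta$, $u$ and $w$.

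{\em Step 1: Positivity outside the bands.} As in \eqref{Dlog}, for $m>0$,
\begin{equation}\label{Omega}
\frac{(1-\cI)(m^5\log m)}{\omega(m)}=\int_0^\infty\frac{t^5\,dt}{(m+t)\,\omega(-t)}\gtrsim\frac1{m+m_3}\,.
\end{equation}
Next, $\cI R_0=\sum_\beta\big(a_\beta+b_\beta(m-m_\beta)\big)\,\omega_\beta$, where $a_\beta$ and $b_\beta$ are the value and the derivative of $R_0/\omega_\beta$ at $m_\beta$. On $I_\beta$ we have $\omega_\beta\gtrsim\max(m_\beta,m_2)^2m_3^2$. Hence \eqref{R1} gives
\begin{equation}\label{ab}
|a_\beta|+m_\beta|b_\beta|\lesssim L\,m_\beta^2/m_3^2\,.
\end{equation}
For $m>0$ outside $I_\beta$, the term with index $\beta$ in $\cI R_0/\omega$ is therefore at most $CL/(m_3(m+m_3))$ in absolute value. By \eqref{R1}, the same bound holds for $R_0/\omega$ outside $I_1\cup I_2\cup I_3$. On $I_\beta$, the difference of these two expressions is the first order Taylor remainder of $R_0/\omega_\beta$, divided by $\Delta^2$. By \eqref{R1} and \eqref{R3}, it is at most $C(L/m_3^2+\log(m_\beta/\Delta)/(m_3\h))$ in absolute value. Setting $\Delta_*=\min_\beta|m/m_\beta-1|$, we conclude that for $m>0$,
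\begin{equation}\label{Wlow}
W(m)\ge\frac{\omega(m)}{m+m_3}\Big(c-\frac{CL}{m_3}-\frac C\h\,\log_+\frac1{\Delta_*}\Big)+\sum_\beta u_\beta\,\frac{m_\beta^2}{m_3^2}\,\omega_\beta(m)\,.
\end{equation}
We fix $c_*=c/(2C)$. For large $m_3$ it follows that $W>0$ on $(0,\infty)$ outside the bands. Moreover,
\begin{equation}\label{bdu}
\min_{J_\beta}W\le0\ \text{ if }u_\beta=0\,,\qquad\min_{J_\beta}W>0\ \text{ if }u_\beta=1\,.
\end{equation}
Indeed, in the first case $W(m_\beta)=0$. In the second case, \eqref{Wlow} gives $W\ge\omega_\beta\,m_\beta^2m_3^{-2}\,(1-C\varepsilon^2\log(1/\varepsilon))$ on $J_\beta$.

{\em Step 2: The even part.} Write $\omega(-m)=\sum_ko_km^k$ with $o_k>0$, and let $j_i=\int_0^\infty t^{4-i}\,dt/\omega(-t)$ for $0\le i\le4$. Then $j_0\asymp1/m_3$ and $j_1,j_2\lesssim L/m_3^2$. The coefficients of $m^k$ in $m_\beta^2\omega_\beta$ and in $m_\beta(m-m_\beta)\omega_\beta$ are at most $o_k$ in absolute value. Expanding \eqref{Omega} at zero and using \eqref{ab}, we obtain
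\begin{equation}\label{pk}
(-1)^kp_k=\kappa\sum_{i=0}^ko_{k-i}\,j_i+O\big(o_kL/m_3^2\big)\qquad(0\le k\le4)\,.
\end{equation}
As $o_0,o_4\ge m_3^2$, we get $p_2>0$ and $p_0,p_4\gtrsim m_3$. By \eqref{R2}, it follows that $W(m)+W(-m)>0$ for all $m$.

{\em Step 3: The condition $p\in\cP(\rho)$.} This condition reads $\Upsilon:=M_4/M_3+2p_1/p_2=0$. Put $t=1/m_2\in(0,1)$. As $m_3\to\infty$, we find from \eqref{ansatz} and \eqref{pk} that, uniformly in the other parameters,
\[ \frac{M_4}{M_3}=\frac{1+v+w}{1+vt}+o(1)\,,\qquad-\frac{2p_1}{p_2}=\frac{2o_1}{o_2}+o(1)=\frac{4(1+t)}{1+4t+t^2}+o(1)\,. \]
The last fraction lies between $\frac43$ and $4$. The fraction $(1+v+w)/(1+vt)$ is at most $1.3$ for $w=\frac1{20}$, and at least $4.2$ for $w=4$. Thus
\begin{equation}\label{bdw}
\Upsilon<0\ \text{ if }w=\tfrac1{20}\,,\qquad\Upsilon>0\ \text{ if }w=4\,.
\end{equation}
By Lemma~\ref{lemn} and \eqref{phi}, the function $W$ (locally uniformly) and the number $\Upsilon$ depend continuously on $(\nu,u,w)$, where the measures carry the weak topology. Taking $\nu_\beta=\delta_{m_\beta}$ and $u=0$, the intermediate value theorem gives a zero of $\Upsilon$. This proves Theorem~\ref{thmB}~(b).

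{\em Step 4: A fixed point.} We use the theorem of Fan and Glicksberg \cite{Fan,Gl}: a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point if its graph is closed and its values are nonempty and convex. To $(\nu,u,w)$ we assign all $(\nu',u',w')$ such that
\begin{itemize}
\item $\nu'_\beta$ is a probability measure on $J_\beta$ with $\int W\,d\nu_\beta'=\min_{J_\beta}W$,
\item $u_\beta'$ is the point of $[0,1]$ closest to $u_\beta-\min_{J_\beta}W$,
\item $w'$ is the point of $[\frac1{20},4]$ closest to $w-\Upsilon$.
\end{itemize}
The hypotheses hold by the continuity just noted. At a fixed point, \eqref{bdu} and \eqref{bdw} force $\min_{J_\beta}W=0$ and $\Upsilon=0$. So $W\in N+\cP(\rho)$ is nonnegative on the bands and vanishes on $\supp\rho$. By Steps~1 and~2, $\rho$ is state stable.

This proves Theorem~\ref{thmD}~(b). Letting $m_3\to\infty$, we obtain arbitrarily small widths for $g=2$ and $g=3$. Theorem~\ref{thmC} covers $g=1$, which completes the proof of Theorem~\ref{thmD}~(a). \QED

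\section{The Optimal Width of Three Generations}\label{sec7}
It remains to exclude that weights other than those in \eqref{ansatz} lead to narrower bands. The main step is to show that the linear relation in \eqref{adm} forces $M_4\lesssim m_1M_3$. We need one more sign property.
\begin{Lemma}\label{lemsign}
If $\supp\rho\subset[0,1]$, then $\int_0^1a\psi\,da\ge0$.
\end{Lemma}
\Proof Let $0\le y<x\le1$. Since $G\ge d^2s^3(1-a/d^2)_+^2$,
\[ \int_0^1aE\,da\ge s\Big(\frac{s^2+3d^2}4-d^2s^2\Big(1-\frac{d^2}3\Big)\Big)\ge ds^2\Big(\frac{\sqrt3}2-ds\Big(1-\frac{d^2}3\Big)\Big). \]
Here $ds\le1-(1-d)^2$ and $(1-d)^2+d^2/3\ge\frac14$. The inequality of arithmetic and geometric means gives $ds(1-d^2/3)\le(\frac78)^2<\frac{\sqrt3}2$. For $x=y$ we have $E\ge0$. \QED

\ProofOf{Theorem~\ref{thmD}~(c)} Otherwise there is a sequence of state stable distributions with three generations and $\log(1/\varepsilon)/\h\to\infty$. We normalize by $M_0=1$ and $\max\supp\rho=1$. Let $z_1=\min\supp\rho$, and let $z_2$ be a point of the support in the second band. Then $\h\asymp z_2^2/z_1^3\ge1/z_2$, so that $\varepsilon=o(z_2^2)$. By Lemma~\ref{lemdeg} we may assume that $z_2\to0$ or $\rho\to\delta_0$. In both cases $z_1\to0$, and
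\[ S:=\int_{J_1\cup J_2}y^3(1+|\log y|)\,d\rho(y)=o(z_2^2)\,. \]

{\em Step 1: The expansion of $W$ at zero.} We apply Proposition~\ref{prpD} with $\eta=z_2$. By \eqref{Ddef}, $DN=[t_1,t_2,t_3]f$, where
\[ f=\frac W{(m-z_2)^2(m-1)^2}=f_0+f_1m+f_2m^2+o(m^2) \]
has a double zero at $z_1$. The triples $(0,0,0)$, $(0,z_1,z_1)$ and $(0,0,z_1)$ give
\[ f_2\asymp X\,,\qquad f_0\asymp z_1^2X\,,\qquad-f_0-z_1f_1\asymp z_1^2X\,. \]
Hence $-f_1\asymp z_1X$, and the Taylor coefficients of $W$ satisfy
\begin{equation}\label{W12}
|W_1|\lesssim z_1z_2^2X\,,\qquad W_2\gtrsim z_2^2X\,.
\end{equation}
Using the triple $(m,z_1,z_1)$ at the point where $|W|$ is largest, we also get
\begin{equation}\label{Wsup}
\max_{[0,z_1/2]}|W|\lesssim z_1^2z_2^2X\,.
\end{equation}

{\em Step 2: A bound on the weights.} Since $W-N\in\cP(\rho)$, formula \eqref{N12} gives
\begin{align*}
2M_3W_1+M_4W_2={}&\iint x^3y^3(y-x)\big(\Lambda(x)-\Lambda(y)\big)\,d\rho(x)\,d\rho(y)\\
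&-2M_3\int d\rho(y)\int_0^{y^2}a\psi\,da\,.
\end{align*}
We have $|\Lambda(x)-\Lambda(y)|\lesssim M_3|\log(x/y)|$. Distinguishing whether or not both masses lie in $J_3$, the first term is at most $CM_3M_4(\varepsilon^2+S)$. In the second term, Lemma~\ref{lemsign} gives $\int_0^{y^2}a\psi\,da\ge-C\varepsilon M_3$ for $y\in J_3$, so that $J_3$ contributes at most $C\varepsilon M_3M_4$. The two lower bands contribute at most $CM_3^2\int_{J_1\cup J_2}y^4\,d\rho$. This is $O(M_3M_4S)$, because $x^3y^4\le\max(x,y)^4\min(x,y)^3$. Altogether,
\[ 2M_3W_1+M_4W_2\le o(z_2^2M_3M_4)\,. \]
Comparing with \eqref{W12} and using $X\ge M_3$, we conclude that $M_4\lesssim z_1M_3$. By H\"older's inequality and the definition of $z_1$, it follows that $M_k\asymp z_1^k$ for $k\le4$. Then $\Xi\lesssim M_2M_3$ implies $X\asymp z_1^3$.

{\em Step 3: The second derivative on a band.} We divide all masses by $z_1$. Now $\min\supp\rho=1$, $M_0=1$ and $M_3\asymp M_4\asymp1$, and \eqref{Wsup} becomes $|W|\lesssim\h$ on $[0,\frac12]$. On this interval, Lemma~\ref{lemn} gives $|N'|\lesssim\log(1/z_1)\lesssim\h$. Hence all coefficients of the polynomial $W-N$, except possibly the constant one, are $O(\h)$.

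One of the bands has measure at least $\frac13$, and its mass is bounded because $M_4\lesssim1$. Let $J$ be a closed interval of length $O(\varepsilon)$ containing this band in its interior. Lemma~\ref{lemconc} yields
\[ W''\le C\h-c\log(1/\varepsilon)<0\qquad\text{on }J\,. \]
But $W$ attains a minimum in the interior of $J$, a contradiction. \QED

We close with a comparison and with the limits of our results. In Section~\ref{sec6}, the relation \eqref{adm} took the asymptotic form $M_4/M_3=2o_1/o_2+o(1)$. For the masses $1,5,20$ of the example in \cite[Section~8]{FH} one finds $2o_1/o_2\approx2.401$, while the weights reported there give $M_4/M_3\approx2.398$. This suggests that the example is an approximation to a vacuum of the kind constructed here.

Several of our constants come from compactness arguments and are not explicit, so Theorem~\ref{thmD} makes no numerical statement about the measured lepton masses. We have not shown that the state stable vacua with two or three generations are minimizers of the action. Finally, by Theorems~\ref{thmB} and~\ref{thmD} every separated triple with large $m_3/m_1$ does occur. As long as the parameters of the action are free, state stability thus limits the number of narrow generations and forces a hierarchy when there are three, but it does not fix the mass ratios.

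\end{document}
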